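\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title{Global well-posedness for the axisymmetric Boussinesq system\\ with horizontal viscosity in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
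We study the anisotropic Boussinesq equations
\[
\partial_tu+u\cdot\nabla u-\Delta_hu+\nabla\Pi=\rho e_d,\qquad
\partial_t\rho+u\cdot\nabla\rho=0,\qquad \dv u=0
\]
in $\RR^d$, and prove global well-posedness for large axisymmetric data without swirl in every dimension $d\ge3$. The density may be discontinuous, and even unbounded, and its support is arbitrary. When $d\geq4$ the quantity $\omega/r^{d-2}$ is singular on the axis for smooth flows and obeys no maximum principle. We first split off a part of the vorticity which carries the buoyancy and is bounded in $L^d(\mathrm dr\,\mathrm dz)$. The remainder is bounded in the critical space $L^1(\mathrm dr\,\mathrm dz)$. We then show that each concentration of the remainder near the axis destroys a definite part of this norm. Together with an $L\log L$ estimate, this bounds the radial velocity in $L^2_tL^\infty$. In dimension three we also construct global solutions for all axisymmetric swirl-free data in $H^1\times L^2$, with polynomial growth of the $H^1$-norm.
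\end{abstract}

\section{Introduction}

The Boussinesq equations describe an incompressible fluid driven by buoyancy. In models of the atmosphere and the ocean the vertical viscosity is often much smaller than the horizontal one, see \cite{CDGG}. Neglecting it, as well as the diffusion of the density, one arrives at
\begin{equation}\label{bs}\tag{HBS}
\left\{\begin{array}{l}
\partial_tu+u\cdot\nabla u-\Delta_hu+\nabla\Pi=\rho e_d,\qquad (t,x)\in\RR^+\times\RR^d,\\
\partial_t\rho+u\cdot\nabla\rho=0,\\
\dv u=0,\\
(u,\rho)|_{t=0}=(u_0,\rho_0).
\end{array}\right.
\end{equation}
Here $x=(x_h,z)\in\RR^{d-1}\times\RR$, $u=(u_h,u_z)$, and $\Delta_h$ is the Laplacian in $x_h$.

In dimension two, global well-posedness for \eqref{bs} is due to Danchin and Paicu \cite{DP}. Larios, Lunasin and Titi \cite{LLT} extended uniqueness to bounded densities. In dimension three, we consider the axisymmetric flows without swirl. With full viscosity, Abidi, Hmidi and Keraani \cite{AHK} treated densities supported away from the axis, and Hmidi and Rousset \cite{HR} removed this restriction; see \cite{HZ} for critical data. The system with both horizontal viscosity and horizontal diffusion was solved by Miao and Zheng \cite{MZ1}, and for rougher data by Dreyfuss and Houamed \cite{DH}.

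The work closest to ours is that of Miao and Zheng \cite{MZ2}. They proved that \eqref{bs} is globally well-posed for $d=3$ if
\begin{equation}\label{MZ}
u_0\in H^1,\qquad \frac{\omega_0}r,\ \partial_z\omega_0\in L^2,\qquad \rho_0\in H^1\cap L^\infty,
\end{equation}
and if the support of $\rho_0$ misses the axis and has compact projection on it. Their bound for $\|u(t)\|_{H^1}$ is $Ce^{\exp(Ct^{17})}$.

Axisymmetric flows in dimension $d\ge4$ have recently been studied as a test of stronger vortex stretching. For the Euler equations, global regularity results were obtained in \cite{CJL,MT,LJ,SWZ}. They stop at $d=6$ unless further restrictions, such as a sign condition, are imposed. In this paper we show that horizontal viscosity alone prevents blow-up in every dimension, also in the presence of buoyancy.

Let us describe the structure of the equations. We put
\[
r=|x_h|,\qquad n=d-2,\qquad d'=\frac d{d-1},\qquad D_t=\partial_t+u\cdot\nabla .
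\]
Axisymmetry without swirl means that $u_h=u_r(r,z)\,x_h/r$, $u_z=u_z(r,z)$ and $\rho=\rho(r,z)$. Then $\partial_ru_r+n\frac{u_r}r+\partial_zu_z=0$, and the vorticity $\omega=\partial_zu_r-\partial_ru_z$ solves
\begin{equation}\label{vort}
(D_t-\cL)\omega=n\frac{u_r}r\omega-\partial_r\rho,\qquad
\cL:=\partial_r^2+\frac nr\partial_r-\frac n{r^2}.
\end{equation}
The stretching term disappears in the equation for $\Omega=\omega/r^n$:
\[
\Big(D_t-\partial_r^2-\frac{3n}r\partial_r-\frac{2n(n-1)}{r^2}\Big)\Omega=-\frac{\partial_r\rho}{r^n}.
\]
The three-dimensional works above rest on this equation with $n=1$. For $n\ge2$ it has a singular potential of the bad sign, and $\Omega$ is typically of size $r^{1-n}$ near the axis. One estimate survives when $\rho=0$: the norm of $\omega$ in $L^1(\HH)$ decreases, where $\HH=\{(r,z):r>0\}$ carries the measure $\mathrm dr\,\mathrm dz$. For the three-dimensional Navier--Stokes equations this is the basis of the theory of Gallay and \v Sver\'ak \cite{GS}. However, this norm is scale invariant and large, the buoyancy destroys its monotonicity, and \eqref{vort} has no vertical diffusion.

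Our main step is a bound for $\int_0^T\|u_r\|_{L^\infty}^2\dd t$, which has three ingredients. First, we write $\omega=v+w$. The function $v$ carries the buoyancy and exactly as much stretching as is compatible with an estimate in $L^d(\HH)$. The rest of the stretching is a source for $w$, and we obtain a \emph{linear} Gronwall inequality for $\|w\|_{L^1(\HH)}$. Secondly, consider a time interval of length $\ell^2$ on which $\int\|u_r\|^2_{L^\infty}\dd t\le1$. We show that a fixed fraction of the mass of $w$ lying within distance $O(\ell)$ of the axis is lost during this interval, up to a small error. Thirdly, if there is little mass near the axis, the $L\log L$ entropy of $w$ drops by a fixed amount. Mass and entropy are both available in finite supply, so the number of such intervals is bounded.

The splitting is in the spirit of Calder\'on \cite{Cal}, and the counting of intervals is in the spirit of Bourgain \cite{Bou}. Entropy and its dissipation are known tools for planar vorticity, see \cite{FHM}. The $L^p$-estimates with explicit growth in $p$ follow \cite{DP,MZ2}, and the uniqueness proof adapts that of \cite{LLT}.

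As in \cite{MZ2}, we use the spaces $\LL$ and $\sqrt{\LL}$ with norms
\[
\|f\|_{\LL}=\sup_{2\le p<\infty}\frac{\|f\|_{L^p}}p,\qquad
\|f\|_{\sqrt\LL}=\sup_{2\le p<\infty}\frac{\|f\|_{L^p}}{\sqrt p}.
\]
Both contain $L^2\cap L^\infty$. We write $L^p_hL^q_v$ for $L^p(\RR^{d-1}_{x_h};L^q(\RR_z))$. Norms are taken on $\RR^d$ unless another domain is shown. Our main result is the following.

\begin{theorem}\label{main}
Let $d\ge3$. Let $u_0\in H^1$ be divergence free and axisymmetric without swirl, and let $\rho_0\in\sqrt\LL$ be axisymmetric. Assume that $\omega_0$ is the sum of two functions of $(r,z)$,
\[
\omega_0=\omega_0^{(1)}+\omega_0^{(2)},\qquad \omega_0^{(1)}\in\LL,\qquad \omega_0^{(2)}\in L^2\cap L^{d-1}_hL^\infty_v .
\]
Then \eqref{bs} has a global axisymmetric solution without swirl such that
\begin{equation}\label{class}
u\in L^\infty_{\rm loc}(\RR^+;H^1),\qquad \nabla u\in L^1_{\rm loc}(\RR^+;\LL),\qquad \rho\in L^\infty_{\rm loc}(\RR^+;\sqrt\LL),
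\end{equation}
and there is no other solution, symmetric or not, in this class. It satisfies
\[
u\in C(\RR^+;H^1),\qquad \nabla_hu\in L^2_{\rm loc}(\RR^+;H^1)\cap L^1_{\rm loc}(\RR^+;L^\infty),\qquad \rho\in C(\RR^+;L^2).
\]
If $(u_0,\rho_0)\in H^m\times H^{m-1}$ for an integer $m>\frac d2+1$, then $(u,\rho)\in L^\infty_{\rm loc}(\RR^+;H^m\times H^{m-1})$.
\end{theorem}

In dimension three, existence holds for much rougher data and the growth is polynomial.

\begin{theorem}\label{three}
Let $d=3$. Let $u_0\in H^1$ be divergence free and axisymmetric without swirl, and let $\rho_0\in L^2$ be axisymmetric. Then \eqref{bs} has a global weak solution with $\rho\in L^\infty(\RR^+;L^2)$ and
\begin{equation}\label{poly}
\|u(t)\|_{H^1}^2+\int_0^t\|\nabla_hu\|_{H^1}^2\dd\tau\le C(1+t)^{10},
\end{equation}
where $C$ depends only on $\|u_0\|_{H^1}$ and $\|\rho_0\|_{L^2}$. The three-dimensional solutions of Theorem \ref{main} also satisfy \eqref{poly}.
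\end{theorem}

\begin{remark}
Data in $H^m\times H^{m-1}$ satisfy the hypotheses of Theorem \ref{main} with $\omega_0^{(2)}=0$, so smooth axisymmetric flows without swirl never blow up. For $d\ge4$, every vector field equivariant under the rotations about the axis is swirl-free. In these dimensions the theorem therefore needs no assumption on the swirl.
\end{remark}

\begin{remark}
If $d=3$ and $\omega_0,\partial_z\omega_0\in L^2$, then $\omega_0\in L^2_hL^\infty_v$. Hence Theorem \ref{main} applies to all data \eqref{MZ}, and the conditions on $\omega_0/r$, on $\nabla\rho_0$ and on the support can be dropped. The solutions of \cite{MZ2} lie in the class \eqref{class}, so they coincide with ours. We do not prove uniqueness for the rougher data of Theorem \ref{three}.
\end{remark}

Section \ref{S2} contains the Biot--Savart estimates and a weighted identity on $\HH$. The a priori estimates are established in Section \ref{S3}, and the theorems are deduced in Section \ref{S4}. The proofs of two inequalities are given in the appendix.

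\section{Preliminaries}\label{S2}

\subsection{Axisymmetric fields and the Biot--Savart law}

To a function $f(r,z)$ we associate the horizontal field $\vec f=f\,x_h/r$. For an axisymmetric $u$ without swirl,
\[
D_t\vec f=(D_tf)\frac{x_h}r,\qquad \Delta_h\vec f=(\cL f)\frac{x_h}r,\qquad
|\nabla_h\vec f\,|^2=(\partial_rf)^2+n\frac{f^2}{r^2}.
\]
We call $f$ \emph{regular} if $\vec f\in H^\infty:=\bigcap_sH^s$. In that case $f,f/r,\partial_rf,\partial_zf,\cL f$ are bounded. They also belong to $L^2(\HH;(1+r)^n\mathrm dr\,\mathrm dz)$, by the Sobolev embedding in $x_h$.

A \emph{smooth solution} on $[0,T]$ is an axisymmetric solution of \eqref{bs} without swirl in $C^1([0,T];H^\infty)$. For such a solution, the function
\[
\frac{u_r}r=\int_0^1s^n(\dv_hu_h)(sx_h,z)\dd s
\]
is bounded together with all its spatial derivatives. Let $c$ be any axisymmetric function with this property, continuous in time. The equation $(D_t-\cL)f=cf-\partial_r\rho$ is equivalent to $(D_t-\Delta_h)\vec f=c\vec f-\nabla_h\rho$. By the usual energy method it has a unique regular solution for each regular initial value. The same is true without the term in $\rho$.

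We have $\vec\omega=\partial_zu_h-\nabla_hu_z$, $\Delta u_h=\partial_z\vec\omega$ and $\Delta u_z=-\dv_h\vec\omega$. Consequently
\begin{equation}\label{CZ}
\|\nabla u\|_{L^p}\le C_p\|\omega\|_{L^p}\ \ (1<p<\infty),\qquad
\|\nabla\nabla_hu\|_{L^2}\le C\|\nabla_h\vec\omega\|_{L^2}.
\end{equation}
Since $\partial_zu_z=-\dv_hu_h$, we also have the pointwise bounds
\begin{equation}\label{point}
|\nabla u_z|\le C|\nabla_hu|,\qquad |\nabla u|\le C(|\nabla_hu|+|\omega|).
\end{equation}
Moreover $u_h=K*\vec\omega$ with $K(x)=|S^{d-1}|^{-1}z|x|^{-d}$. For regular $f$ we define $\cK f$ by $(\cK f)\,x_h/r=K*\vec f$, so that $u_r=\cK\omega$. The next lemma is proved in the appendix.

\begin{lemma}\label{BS}
For regular $f$,
\begin{equation}\label{BS1}
\|r^{-n/d}\cK f\|_{L^{d'}(\HH)}\le C\|f\|_{L^1(\HH)},\qquad
\|r^{-1}\cK f\|_{L^d(\HH)}\le C\|f\|_{L^d(\HH)}.
\end{equation}
If $u\in H^\infty$ is divergence free and axisymmetric without swirl, and $|\omega|\le1+f_1+f_2$ with $f_i=f_i(r,z)\ge0$, then
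\begin{equation}\label{BS2}
\|u_r\|_{L^\infty}\le C\Big(1+\|u\|_{L^2}+\|f_1\|_{L^d(\HH)}+\int_\RR\sup_{r>0}f_2\dd z\Big).
\end{equation}
\end{lemma}

\subsection{A weighted identity in the meridian half-plane}

The symbol $\int_\HH$ always refers to $\mathrm dr\,\mathrm dz$. A \emph{weight} is a function $\phi(t,r)$, of class $C^1$ in $t$ and $C^2$ in $r\in[0,\infty)$, which is $O((1+r)^n)$ together with these derivatives, locally uniformly in $t$. We put
\[
\cA\phi=\partial_t\phi+u_r\partial_r\phi+\partial_r^2\phi-\frac nr\partial_r\phi .
\]

\begin{lemma}\label{id}
Let $(u,\rho)$ be a smooth solution and let $f$ be a regular solution of $(D_t-\cL)f=n\frac{u_r}rf+\sigma$. Let $F\in C^2(\RR)$ with $F(0)=F'(0)=0$, and set $F^\sharp(s)=sF'(s)-F(s)$. For every weight $\phi$,
\[
\ddt\int_\HH F(f)\phi+\int_\HH\Big(F''(f)(\partial_rf)^2+\frac n{r^2}F^\sharp(f)\Big)\phi
=\int_\HH F(f)\cA\phi+\int_\HH\Big(n\frac{u_r}rF^\sharp(f)+F'(f)\sigma\Big)\phi .
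\]
\end{lemma}
\begin{proof}
Since $\partial_ru_r+\partial_zu_z=-nu_r/r$,
\[
\ddt\int_\HH F(f)\phi=\int_\HH F(f)(\partial_t\phi+u_r\partial_r\phi)+\int_\HH\Big(F'(f)D_tf-n\frac{u_r}rF(f)\Big)\phi .
\]
We insert the equation and integrate by parts in $r$ to get
\[
\int_\HH F'(f)\phi\,\cL f=-\int_\HH F''(f)(\partial_rf)^2\phi+\int_\HH F(f)\Big(\partial_r^2\phi-n\partial_r\frac\phi r\Big)-n\int_\HH\frac{fF'(f)}{r^2}\phi .
\]
There are no boundary terms, because $F(f)=O(r^2)$ and $F'(f)=O(r)$. The identity follows.
\end{proof}

We shall twice use the following case of Young's inequality:
\begin{equation}\label{young}
\rho^2|f|^{d-2}=\big(|\rho|^dr^n\big)^{\frac2d}\Big(\frac{|f|^d}{r^2}\Big)^{\frac nd}\le\eps\frac{|f|^d}{r^2}+C_\eps|\rho|^dr^n .
\end{equation}
Note that $\int_\HH|\rho|^dr^n$ is a multiple of $\|\rho\|_{L^d}^d$.

\section{A priori estimates}\label{S3}

Throughout this section $(u,\rho)$ is a smooth solution on $[0,T]$, and $\omega_0=\omega_0^{(1)}+\omega_0^{(2)}$ with both terms regular. In Subsections \ref{S31} and \ref{S32}, $C$ depends only on $d$ and on upper bounds for $T$ and
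\[
I_0:=\|u_0\|_{L^2}+\|\rho_0\|_{\sqrt\LL}+\|\omega_0^{(1)}\|_\LL+\|\omega_0^{(2)}\|_{L^2\cap L^{d-1}_hL^\infty_v}.
\]
We set
\[
N(t)=\|u_r(t)\|_{L^\infty},\qquad A(t)=\int_0^tN^2\dd\tau .
\]

\subsection{Weak a priori estimates}\label{S31}

Transport by a divergence free field and the energy identity give
\begin{equation}\label{energy}
\|\rho(t)\|_{L^p}=\|\rho_0\|_{L^p},\qquad
\|u(t)\|_{L^2}^2+2\int_0^t\|\nabla_hu\|_{L^2}^2\dd\tau\le\big(\|u_0\|_{L^2}+t\|\rho_0\|_{L^2}\big)^2 .
\end{equation}
We first show that $A$ controls the vorticity.

\begin{proposition}\label{cond}
For $2\le p<\infty$ and $0<t\le T$, with $C$ independent of $p$,
\[
\|\omega(t)\|_{L^p}\le Ce^{CA(t)}\big(p+t^{-\frac12+\frac1p}\big),\qquad
\int_0^t\|\nabla_h\vec\omega\|_{L^2}^2\dd\tau\le Ce^{CA(t)} .
\]
\end{proposition}
\begin{proof}
Write $\omega=\omega^{(1)}+\omega^{(2)}$. Here $\omega^{(1)}$ solves the linear equation \eqref{vort} with initial value $\omega_0^{(1)}$, and $\omega^{(2)}$ solves it without $\partial_r\rho$, with initial value $\omega_0^{(2)}$. For $f=\omega^{(1)}$, integration over $\RR^d$ against $|f|^{p-2}f$ yields
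\[
\frac1p\ddt\|f\|_{L^p}^p+\int|f|^{p-2}\Big((p-1)(\partial_rf)^2+n\frac{f^2}{r^2}\Big)\dd x
=n\int\frac{u_r}r|f|^p\dd x+\int\rho|f|^{p-2}\Big((p-1)\partial_rf+n\frac fr\Big)\dd x .
\]
Using $u_r/r\le N^2+1/(4r^2)$ and Young's inequality, we get
\[
\frac1p\ddt\|f\|_{L^p}^p+\frac12\int|f|^{p-2}|\nabla_h\vec f\,|^2\dd x\le nN^2\|f\|_{L^p}^p+\Big(n+\frac p2\Big)\|\rho_0\|_{L^p}^2\|f\|_{L^p}^{p-2}.
\]
The same inequality holds for $f=\omega^{(2)}$ without the last term. This gives $\|\omega^{(1)}\|_{L^p}\le Cpe^{CA}$ and $\|\omega^{(2)}\|_{L^2}\le Ce^{CA}$, as well as the bound for $\nabla_h\vec\omega$.

Now let $f=\omega^{(2)}$ and $q=d-1\geq2$. The function $\varphi=|\vec f\,|^q$ is $C^2$ in $x$, and for $r>0$
\[
(D_t-\Delta_h)\varphi=-q(q-1)|f|^{q-2}(\partial_rf)^2+nq\Big(\frac{u_r}r-\frac1{r^2}\Big)\varphi .
\]
Since $|u_r\partial_r\varphi|\le q(q-1)|f|^{q-2}(\partial_rf)^2+CN^2\varphi$, we obtain
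\[
(\partial_t+u_z\partial_z-\Delta_h)\varphi\le CN^2\varphi,
\]
which extends to the axis by continuity. As $\varphi$ tends to zero at infinity, the maximum principle allows comparison with a solution independent of $z$:
\[
\varphi(t,x)\le e^{CA(t)}\,e^{t\Delta_h}\big(\sup_z|\omega_0^{(2)}|^q\big)(x_h)\le Ce^{CA(t)}t^{-q/2}.
\]
Thus $\|\omega^{(2)}(t)\|_{L^\infty}\le Ce^{CA(t)}t^{-1/2}$, and we interpolate with the $L^2$-bound.
\end{proof}

Next we show that, after a short time, the vorticity belongs to $L^d(\HH)$.

\begin{proposition}\label{short}
There is $t_0\in(0,1]$, depending only on $d$ and an upper bound for $I_0$, such that $A(\min(t_0,T))\le1$. If $T\ge t_0$, then $\|\omega(t_0)\|_{L^d(\HH)}\le C$.
\end{proposition}
\begin{proof}
As long as $t\le1$ and $A(t)\le1$, Proposition \ref{cond} gives
\[
N(t)\le C(\|u\|_{L^2}+\|\omega\|_{L^{2d}})\le Ct^{-\frac12+\frac1{2d}},
\]
so that $A(t)\le C_1t^{1/d}$. We choose $t_0\le 1$ with $C_1t_0^{1/d}\le\frac12$, and the first claim follows by continuity.

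For $t_0/2<t\le t_0$ let $\phi=(r^2+t-t_0/2)^{n/2}$. One checks that
\[
\partial_t\phi\le\frac{n\phi}{2r^2},\qquad 0\le\partial_r\phi\le\frac{n\phi}r,\qquad \partial_r^2\phi\le\frac nr\partial_r\phi .
\]
We apply Lemma \ref{id} to $\omega$ with $F(s)=|s|^d$, for which $F^\sharp=(d-1)F$, and integrate by parts in the term containing $\partial_r\rho$. Since $n(d-1)-\frac n2\ge\frac32$, Young's inequality gives
\[
\ddt\int_\HH|\omega|^d\phi+\int_\HH\frac{|\omega|^d}{r^2}\phi\le CN^2\int_\HH|\omega|^d\phi+C\int_\HH\rho^2|\omega|^{d-2}\phi .
\]
For $r\le1$ we use \eqref{young} and $\phi\le C$. For $r\ge1$ we use $\rho^2|\omega|^{d-2}\le|\rho|^d+|\omega|^d$ and $\phi\le Cr^n$. This leads to
\[
\ddt\int_\HH|\omega|^d\phi\le C(1+N^2)\int_\HH|\omega|^d\phi+C\|\rho_0\|_{L^d}^d .
\]
As $t\downarrow t_0/2$ the integral tends to a multiple of $\|\omega(t_0/2)\|_{L^d}^d$, which is bounded by Proposition \ref{cond}. At time $t_0$ we have $\phi\ge(t_0/2)^{n/2}$. Gronwall's inequality completes the proof.
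\end{proof}

We come to the main estimate.

\begin{proposition}\label{key}
We have $A(T)\le C$.
\end{proposition}
\begin{proof}
By Proposition \ref{short} we may assume $T>t_0$ and work on $[t_0,T]$.

\medskip\noindent\emph{Step 1: splitting of the vorticity.}
Fix a smooth function $\beta:\RR^+\to[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[4,\infty)$. Put $b=\beta(|u_h|^2)u_r$. Then $|u_r-b|\le2$, $b$ has compact support, and $b/r$ is bounded with all its spatial derivatives. Let $v$ be the regular solution of the linear problem
\[
(D_t-\cL)v=n\frac{u_r}rv-g-\partial_r\rho,\qquad g:=\frac n{d'}\,\frac br\,v,\qquad v(t_0)=\omega(t_0).
\]
Then $w=\omega-v$ satisfies
\begin{equation}\label{weq}
(D_t-\cL)w=n\frac{u_r}rw+g,\qquad w(t_0)=0 .
\end{equation}
We apply Lemma \ref{id} to $v$ with $F(s)=|s|^d$ and $\phi=1$. Since $d/d'=d-1$, we find
\begin{multline*}
\ddt\int_\HH|v|^d+d(d-1)\int_\HH|v|^{d-2}(\partial_rv)^2+n(d-1)\int_\HH\frac{|v|^d}{r^2}\\
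=n(d-1)\int_\HH\frac{u_r-b}r|v|^d+d(d-1)\int_\HH\rho|v|^{d-2}\partial_rv .
\end{multline*}
By $|u_r-b|/r\le4+1/(4r^2)$ and \eqref{young},
\[
\ddt\int_\HH|v|^d+\int_\HH\frac{|v|^d}{r^2}\le C\int_\HH|v|^d+C\|\rho_0\|_{L^d}^d .
\]
Setting $a(t)=\|r^{-2/d}v(t)\|_{L^d(\HH)}$ and using Proposition \ref{short}, we conclude that
\begin{equation}\label{vest}
\sup_{[t_0,T]}\|v\|_{L^d(\HH)}+\int_{t_0}^Ta^d\dd t\le C .
\end{equation}

\noindent\emph{Step 2: the mass of $w$.}
Let $\psi$ be a weight with $0\le\psi\le1$ and $\cA\psi\le\kappa(t)\psi$, where $\kappa\ge0$ is continuous. We claim that for $s\le t$
\begin{equation}\label{kato}
\int_\HH|w(t)|\psi(t)\le e^{\int_s^t\kappa}\Big(\int_\HH|w(s)|\psi(s)+\int_s^t\|g\|_{L^1(\HH)}\dd\tau\Big).
\end{equation}
Indeed, $F_\eps(y)=\sqrt{y^2+\eps^2}-\eps$ is convex and increases to $|y|$ as $\eps\downarrow0$. It satisfies $|F_\eps'|\le1$ and $0\le F_\eps^\sharp\le\min(\eps,F_\eps)$. Lemma \ref{id} gives
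\[
\ddt\int_\HH F_\eps(w)\psi\le\kappa\int_\HH F_\eps(w)\psi+n\Big\|\frac{u_r}r\Big\|_{L^\infty}\int_\HH F_\eps^\sharp(w)+\|g\|_{L^1(\HH)} .
\]
Taking first $\psi=1$, we see from Gronwall's inequality that $w\in L^\infty(t_0,T;L^1(\HH))$. By dominated convergence the term with $F_\eps^\sharp$ then tends to zero, which proves \eqref{kato}.

Since $\frac2d+\frac nd=1$, H\"older's inequality yields
\[
\|g\|_{L^1(\HH)}\le n\,a\,\|r^{-n/d}b\|_{L^{d'}(\HH)} .
\]
Recall that $b=0$ where $|u_r|\le1$. In $\{r\ge1\}$ we therefore have $(r^{-n/d}|b|)^{d'}\le u_r^2r^n$, and this region is controlled by \eqref{energy}. In $\{r<1\}$ we use $u_r=\cK v+\cK w$, which implies
\[
|b|\le2|\cK w|+2|\cK v|\mathbf 1_{\{|\cK v|\ge1/2\}},\qquad\text{hence}\qquad
(r^{-n/d}|b|)^{d'}\le C|r^{-n/d}\cK w|^{d'}+C|r^{-1}\cK v|^d .
\]
By \eqref{BS1} and \eqref{vest}, we arrive at
\[
\|g\|_{L^1(\HH)}\le Ca(t)\big(1+\|w\|_{L^1(\HH)}\big).
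\]
We combine this with \eqref{kato} for $\psi=1$ and with Gronwall's inequality. We obtain a constant $M\geq 1$, with the same dependence as $C$, such that
\begin{equation}\label{mass}
\sup_{[t_0,T]}\|w\|_{L^1(\HH)}\le\int_{t_0}^T\|g\|_{L^1(\HH)}\dd t\le M .
\end{equation}

\noindent\emph{Step 3: absorption at the axis.}
For $\varrho>0$ and $J=[s_1,s_2]\subset[t_0,T]$ we define
\[
Q(t,\varrho)=\int_{\HH\cap\{r<\varrho\}}|w(t)|,\qquad
\mu(J)=\|w(s_1)\|_{L^1(\HH)}-\|w(s_2)\|_{L^1(\HH)}+2\int_J\|g\|_{L^1(\HH)}\dd t .
\]
By \eqref{kato} with $\psi=1$ we have $\mu(J)\ge\int_J\|g\|_{L^1(\HH)}\dd t$. Moreover $\mu$ is additive and $\mu([t_0,T])\le2M$. We claim that for all $R\ge1$ and $\eps>0$ there is $C_*=C_*(d,R,\eps)$ such that
\begin{equation}\label{absorb}
\sup_{t\in J}Q(t,R\ell)\le\eps M+C_*\mu(J)\qquad\text{whenever}\quad \int_JN^2\dd t\le1,\quad \ell:=\sqrt{s_2-s_1}>0.
\end{equation}
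Note that $\int_JN\dd t\le\ell$ for such an interval.

The weight $\psi=(1+r^2/(R\ell)^2)^{-1}$ satisfies $\cA\psi\le\big(N/\ell+(6+2n)/\ell^2\big)\psi$. So \eqref{kato} gives, for $t\in J$ and any $R'>0$,
\begin{equation}\label{ab1}
Q(t,R\ell)\le C_d\Big(Q(s_1,R'\ell)+\frac{R^2}{R'^2}M+\mu(J)\Big),
\end{equation}
with $C_d$ depending only on $d$. Next, for $L>0$ let
\[
\theta(t,r)=\exp\Big(-\frac L\ell\Big(r+\int_t^{s_2}N\dd\tau\Big)-\frac{L^2}{\ell^2}(t-s_1)\Big).
\]
On $J$ we have $0<\theta\le1$ and
\[
\cA\theta=\frac L\ell\Big(N-u_r+\frac nr\Big)\theta\ge0 .
\]
We may thus apply \eqref{kato} with $\psi=1-\theta$ and $\kappa=0$. After rearranging, this reads
\[
\int_\HH|w(s_1)|\theta(s_1)\le\mu(J)+\int_\HH|w(s_2)|\theta(s_2)\le\mu(J)+e^{-L^2}M .
\]
Since $\theta(s_1,r)\ge e^{-L(R'+1)}$ for $r<R'\ell$,
\begin{equation}\label{ab2}
Q(s_1,R'\ell)\le e^{L(R'+1)}\big(\mu(J)+e^{-L^2}M\big).
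\end{equation}
We insert \eqref{ab2} in \eqref{ab1}, and choose first $R'$ and then $L$ large. This proves \eqref{absorb}.

\medskip\noindent\emph{Step 4: the entropy of $w$.}
Let $F$ be defined by $F''(s)=(1+s^2)^{-1/2}$ and $F(0)=F'(0)=0$. Then $F\ge0$, $F'=\operatorname{arcsinh}$, and
\[
G(s):=F^\sharp(s)=\sqrt{1+s^2}-1,\qquad 0\le G(s)\le|s|\le1+G(s).
\]
Put
\[
S(t)=\int_\HH F(w),\qquad \cE(t)=1+\int_\HH\Big(\frac{(\partial_rw)^2}{\sqrt{1+w^2}}+n\frac{G(w)}{r^2}\Big).
\]
By \eqref{weq} and Lemma \ref{id},
\begin{equation}\label{ent}
S'+\cE=1+n\int_\HH\frac{u_r}rG(w)+\int_\HH gF'(w).
\end{equation}
The Cauchy--Schwarz inequality and \eqref{mass} give
\[
\int_\RR\sup_rG(w)\dd z\le\int_\HH\frac{|w||\partial_rw|}{\sqrt{1+w^2}}\le\sqrt{M\cE}.
\]
We apply \eqref{BS2} with $f_1=|v|$ and $f_2=G(w)$. There is then a constant $B\geq 1$, with the same dependence as $C$, such that
\begin{equation}\label{NB}
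N^2\le B\cE .
\end{equation}
For any $\varrho>0$, splitting the integral at $r=\varrho$, we obtain
\[
n\int_\HH\frac{|u_r|}rG(w)\le n\sqrt{B\cE}\Big(\sqrt{Q(t,\varrho)\cE}+\frac M\varrho\Big)
\le\Big(\frac38+2n^2BQ(t,\varrho)\Big)\cE+\frac{n^2BM^2}{\varrho^2}.
\]
In the last term of \eqref{ent}, the region $\{|w|\le1\}$ contributes at most $\|g\|_{L^1(\HH)}$. Where $|w|>1$ we have $|F'(w)|^{d'}\le CG(w)$. Let $\alpha=\frac n{2(d-1)}$. Using $|g|\le nN|v|/r$ and H\"older's inequality twice, we get
\[
\int_{\HH\cap\{|w|>1\}}|gF'(w)|\le CNa\Big(\int_\HH\frac{G(w)}{r^{2\alpha}}\Big)^{\frac1{d'}}
\le CNa\,(M^{1-\alpha}\cE^\alpha)^{\frac1{d'}}\le Ca\,\cE^{\frac1{d'}}\le\frac\cE8+Ca^d .
\]
Here we used \eqref{NB} and $\frac12+\frac\alpha{d'}=\frac1{d'}$. Altogether,
\begin{equation}\label{ent2}
S'+\frac\cE2\le2n^2BQ(t,\varrho)\cE+\frac{n^2BM^2}{\varrho^2}+\Lambda(t),\qquad \Lambda:=1+\|g\|_{L^1(\HH)}+Ca^d .
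\end{equation}
By \eqref{vest} and \eqref{mass}, $\int_{t_0}^T\Lambda\dd t\le C$.

\medskip\noindent\emph{Step 5: counting the intervals.}
Choose $R\ge1$ and $\eps>0$ such that
\[
2n^2\eps M+\frac{n^2BM^2}{R^2}\le\frac1{4B}.
\]
Cut $[t_0,T]$ into consecutive intervals $J_j=[t_j,t_{j+1}]$, $0\le j<j_*$, with $\int_{J_j}\cE\dd t=1/B$, and a last interval on which this integral is smaller. By \eqref{NB}, $\int_{J_j}N^2\dd t\le1$. We integrate \eqref{ent2} over $J_j$ with $\varrho=R|J_j|^{1/2}$ and use \eqref{absorb}:
\[
S(t_{j+1})-S(t_j)+\frac1{4B}\le2n^2C_*\mu(J_j)+\int_{J_j}\Lambda\dd t .
\]
Since $S\ge0$ and $S(t_0)=0$, summation gives $j_*\le4B(4n^2C_*M+C)$. Finally, $A(T)\le A(t_0)+j_*+1\le C$.
\end{proof}

\subsection{Strong a priori estimates}\label{S32}

\begin{proposition}\label{strong}
For $0<t\le T$ and $2\le p<\infty$,
\begin{gather}
\|\omega(t)\|_{L^p}\le C\big(p+t^{-\frac12+\frac1p}\big),\qquad
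\|u(t)\|_{H^1}^2+\int_0^t\|\nabla_hu\|_{H^1}^2\dd\tau\le C,\label{st1}\\
\|\nabla_hu(t)\|_{L^\infty}+\|\nabla u(t)\|_\LL\le Ct^{-1+\frac1{2d}}.\label{st2}
\end{gather}
\end{proposition}
\begin{proof}
The bounds \eqref{st1} follow from \eqref{CZ}, \eqref{energy} and Propositions \ref{cond} and \ref{key}.

Now fix $p=2d$. Then $\|u\|_{L^\infty}+\|\nabla u\|_{L^p}\le Ct^{-1/2+1/p}$. If $\mathcal P$ denotes the Leray projector,
\[
\|(\partial_t-\Delta_h)u\|_{L^p}=\|\mathcal P(\rho e_d-u\cdot\nabla u)\|_{L^p}\le Ct^{-1+\frac2p}.
\]
Let $\Delta_j^h$, $j\ge-1$, be the Littlewood--Paley blocks in $x_h$. We use Bernstein's inequalities and the bound $\|e^{t\Delta_h}\Delta_j^hf\|_{L^p}\le Ce^{-c4^jt}\|\Delta_j^hf\|_{L^p}$ for $j\ge0$, see \cite[Lemmas 2.1 and 2.4]{BCD}. Duhamel's formula on $[t/2,t]$ gives, for $j\ge0$,
\[
\|\Delta_j^hu(t)\|_{L^p}\le Ce^{-c4^jt/2}2^{-j}t^{-\frac12+\frac1p}+C4^{-j}t^{-1+\frac2p}\le C4^{-j}t^{-1+\frac1p}.
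\]
By Bernstein's inequality in $x_h$ and the Gagliardo--Nirenberg inequality in $z$,
\[
\|\nabla_h\Delta_j^hu\|_{L^\infty}\le C2^{j(1+\frac{d-1}p)}\|\Delta_j^hu\|_{L^p}^{1-\frac1p}\|\partial_zu\|_{L^p}^{\frac1p}
\le C2^{-j(1-\frac{d+1}p)}t^{-1+\frac1p}.
\]
This is summable because $2d>d+1$. The block $j=-1$ is bounded by $C\|u\|_{L^\infty}$. This proves the estimate of $\nabla_hu$ in \eqref{st2}. The estimate in $\LL$ follows from \eqref{point} and \eqref{st1}.
\end{proof}

\begin{proposition}\label{high}
For each integer $m>\frac d2+1$, the quantity $Z=e+\|u\|_{H^m}^2+\|\rho\|_{H^{m-1}}^2$ is bounded on $[0,T]$ in terms of $d$, $m$ and upper bounds for $T$, $I_0$ and $Z(0)$.
\end{proposition}
\begin{proof}
The Leibniz rule and the Gagliardo--Nirenberg inequalities give
\begin{align*}
\ddt\|u\|_{H^m}^2+2\|\nabla_hu\|_{H^m}^2&\le C\|\nabla u\|_{L^\infty}\|u\|_{H^m}^2+C\|\rho\|_{H^{m-1}}\|u_z\|_{H^{m+1}},\\
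\ddt\|\rho\|_{H^{m-1}}^2&\le C\|\nabla u\|_{L^\infty}\|\rho\|_{H^{m-1}}^2+C\|\rho_0\|_{L^\infty}\|u\|_{H^m}\|\rho\|_{H^{m-1}}.
\end{align*}
Incompressibility implies $\|u_z\|_{H^{m+1}}\le C(\|u\|_{H^m}+\|\nabla_hu\|_{H^m})$. Hence $Z'\le C(1+\|\nabla u\|_{L^\infty})Z$, where $C$ now depends also on $m$ and $Z(0)$.

We compare $\vec\omega$ with its mollification at scale $\eps$ and use $H^{m-1}\subset C^{1/4}$:
\[
\|\omega\|_{L^\infty}\le C\eps^{\frac14}\|u\|_{H^m}+C\eps^{-\frac dp}\|\omega\|_{L^p}.
\]
With $\eps=Z^{-2}$ and $p=2\log Z$, \eqref{st1} gives $\|\omega\|_{L^\infty}\le C(\log Z+t^{-1/2})$. By \eqref{point} and \eqref{st2},
\[
(\log Z)'\le C\big(\log Z+t^{-1+\frac1{2d}}\big),
\]
and Gronwall's inequality applies.
\end{proof}

\subsection{Polynomial bounds in dimension three}

Let $d=3$. Weighted estimates lying between those for $\omega$ and for $\omega/r$ are classical, see \cite{LMNP}. We use a weight that switches from one to the other at a radius $\ell>0$:
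\begin{equation}\label{eta}
\eta=\frac\omega{\sqrt{r^2+\ell^2}},\qquad \chi=\frac{\ell^2}{r^2+\ell^2},\qquad
\cD=\int_{\RR^3}\Big((\partial_r\eta)^2+\chi\frac{\eta^2}{r^2}\Big)\dd x .
\end{equation}
Since $\omega^2/r^2=(1+\chi+\ell^2\chi/r^2)\eta^2$,
\begin{equation}\label{gam}
\|\omega/r\|_{L^2}^2\le2\|\eta\|_{L^2}^2+\ell^2\cD .
\end{equation}

\begin{proposition}\label{prop3}
If $d=3$, every smooth solution satisfies \eqref{poly}, with $C$ depending only on upper bounds for $\|u_0\|_{H^1}$ and $\|\rho_0\|_{L^2}$.
\end{proposition}
\begin{proof}
We multiply \eqref{vort} by $\omega/(r^2+\ell^2)$ and integrate over $\RR^3$:
\begin{multline*}
\frac12\ddt\|\eta\|_{L^2}^2+\int\Big((\partial_r\eta)^2+\frac{1-(1-\chi)^2}{r^2}\eta^2\Big)\dd x\\
=\int\frac{u_r}r\chi\eta^2\dd x+\int\frac\rho{\sqrt{r^2+\ell^2}}\Big(\partial_r\eta+\chi\frac\eta r\Big)\dd x .
\end{multline*}
The integral on the left is at least $\cD$. The last integral is at most $\ell^{-1}\|\rho_0\|_{L^2}\sqrt{2\cD}$. By Lemma \ref{tri}, the quantity $Y=\ell^2\|\eta\|_{L^2}^2$ satisfies
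\[
Y'+\Big(\frac32-2C_0\sqrt{\ell Y}\Big)\ell^2\cD\le4\|\rho_0\|_{L^2}^2,\qquad Y(0)\le\|\omega_0\|_{L^2}^2 .
\]
Let $H=1+\|\omega_0\|_{L^2}^2+4T\|\rho_0\|_{L^2}^2$ and choose $\ell=(16C_0^2H)^{-1}$. A continuity argument gives $Y(t)+\ell^2\int_0^t\cD\dd\tau\le H$ on $[0,T]$. By \eqref{gam},
\[
P:=\int_0^T\|\omega/r\|_{L^2}^2\dd t\le H+CTH^3\le C(1+T)^4 .
\]
Next we use the inequalities
\[
\|f\|_{L^4_hL^2_v}^2\le C\|f\|_{L^2}\|\nabla_hf\|_{L^2},\qquad
\|f\|_{L^4_hL^\infty_v}^2\le C\|f\|_{L^4_hL^2_v}\|\partial_zf\|_{L^4_hL^2_v}.
\]
Together with \eqref{CZ}, they yield
\[
\int\frac{|u_r|}r\omega^2\dd x\le\|u_h\|_{L^4_hL^\infty_v}\Big\|\frac\omega r\Big\|_{L^2}\|\vec\omega\|_{L^4_hL^2_v}
\le C\|u\|_{L^2}^{\frac14}\|\nabla_hu\|_{L^2}^{\frac14}\Big\|\frac\omega r\Big\|_{L^2}\|\omega\|_{L^2}^{\frac34}\|\nabla_h\vec\omega\|_{L^2}^{\frac34}.
\]
Let $W=\sup_{[0,T]}\|\omega\|_{L^2}^2+\int_0^T\|\nabla_h\vec\omega\|_{L^2}^2\dd t$. The $L^2$-estimate for \eqref{vort}, H\"older's inequality in time and \eqref{energy} give
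\[
W\le CH+C(1+T)^{\frac12}P^{\frac12}W^{\frac34}.
\]
Hence $W\le C(1+T)^{10}$, and \eqref{poly} follows from \eqref{CZ} and \eqref{energy}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{three}}\label{S4}

\noindent\emph{Smooth data.}
For data in $H^\infty$, the classical energy method gives a unique local solution in $H^\infty$. It can be continued as long as $(u,\rho)$ is bounded in $H^m\times H^m$, where $m>\frac d2+1$. By uniqueness it inherits the invariance of the data under all orthogonal maps of $x_h$, so it is axisymmetric without swirl. Proposition \ref{high}, applied with $m+1$, shows that it is global.

\medskip\noindent\emph{Existence.}
We convolve $u_0$, $\rho_0$ and the fields $\omega_0^{(i)}x_h/r$ with a nonnegative radial mollifier. This preserves the symmetry and does not increase any of the norms in the hypotheses. Let $(u^k,\rho^k)$ be the corresponding global smooth solutions.

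In the setting of Theorem \ref{main}, they satisfy \eqref{energy}, \eqref{st1} and \eqref{st2} uniformly in $k$. In the setting of Theorem \ref{three}, they satisfy \eqref{energy} with $p=2$ and \eqref{poly} uniformly in $k$. In both cases $(\partial_tu^k,\partial_t\rho^k)$ is bounded in $L^\infty(0,T;H^{-s})$ for $s>\frac d2+1$. Along a subsequence, $u^k\to u$ in $C([0,T];L^2_{\rm loc})$ and $\rho^k\to\rho$ weakly in $L^2$, uniformly on $[0,T]$, for every $T$. This suffices to pass to the limit in the equations.

The limit inherits the bounds, including those of Proposition \ref{high} for data in $H^m\times H^{m-1}$, and \eqref{poly} when $d=3$. This proves Theorem \ref{three} and the existence part of Theorem \ref{main}, except for continuity in time.

\medskip\noindent\emph{Continuity in time.}
By \eqref{st1}, $u\in L^\infty_tH^1\cap L^2_tL^\infty$ and $\nabla u\in L^2_tL^4$ on $[0,T]$. Thus $\partial_tu\in L^2_tH^{-1}$, so that $u\in C_tL^2$. Differentiating the velocity equation, we find
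\[
(D_t-\Delta_h)\vec\omega=-\nabla_h\rho+\mathcal R,\qquad |\mathcal R|\le C|\nabla u|^2\in L^1_tL^2 .
\]
We mollify this equation and that of $\rho$. Since $\nabla u$, $\vec\omega$ and $\rho$ belong to $L^2_tL^4$, the commutators with $u\cdot\nabla$ tend to zero in $L^1_tL^2$ by \cite[Lemma II.1]{DL}. The energy estimate for the difference of two mollifications shows that they form Cauchy families in $C_tL^2$. Hence $\vec\omega,\rho\in C_tL^2$, and so $u\in C_tH^1$.

\medskip\noindent\emph{Uniqueness.}
Let $(u,\rho)$ and $(\tilde u,\tilde\rho)$ be two solutions in the class \eqref{class} with the same data, and let $(\delta u,\delta\rho)$ be their difference. Then
\[
(D_t-\Delta_h)\delta u+\nabla\delta\Pi=\delta\rho\,e_d-\delta u\cdot\nabla\tilde u,\qquad
\partial_t\delta\rho=-\dv(u\,\delta\rho+\tilde\rho\,\delta u).
\]
The velocities belong to $L^\infty_tH^1\cap L^1_tL^\infty$, which justifies the energy estimates below. Since $H^1\subset L^{2d/(d-2)}$ and the densities lie in $L^\infty_tL^d$, the field $u\,\delta\rho+\tilde\rho\,\delta u$ belongs to $L^\infty_tL^2$. Therefore
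\[
\zeta(t)=-\int_0^t({\rm Id}-\mathcal P)(u\,\delta\rho+\tilde\rho\,\delta u)\dd\tau
\]
is a gradient field, Lipschitz in time with values in $L^2$, and $\dv\zeta=\delta\rho$. In particular $\zeta\in L^\infty_tH^1$. Using $\partial_i\zeta_j=\partial_j\zeta_i$ and $\dv u=0$, we obtain
\[
\frac12\ddt\|\zeta\|_{L^2}^2=\sum_{i,j}\int\partial_ju_i\,\zeta_i\zeta_j\dd x-\int\tilde\rho\,\delta u\cdot\zeta\dd x .
\]
By incompressibility,
\[
\int\delta\rho\,\delta u_z\dd x=-\int\zeta\cdot\nabla\delta u_z\dd x\le C\|\zeta\|_{L^2}\|\nabla_h\delta u\|_{L^2}.
\]
Hence $y=\|\delta u\|_{L^2}^2+\|\zeta\|_{L^2}^2$ satisfies
\[
y'\le Cy+C\int\big(|\nabla u|+|\nabla\tilde u|+|\tilde\rho|\big)\big(|\delta u|^2+|\zeta|^2\big)\dd x .
\]
For $p\ge d$ we have $\|f\|_{L^{2p/(p-1)}}^2\le C\|f\|_{L^2}^{2-d/p}\|f\|_{H^1}^{d/p}$, with $C$ independent of $p$. It follows that
\[
y'\le Cy+Cp\,\gamma(t)\,y^{1-\frac d{2p}},\qquad \gamma=\|\nabla u\|_\LL+\|\nabla\tilde u\|_\LL+\|\tilde\rho\|_\LL\in L^1(0,T).
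\]
Where $0<y\le e^{-d}$ we take $p=\log(1/y)$ and get $y'\le C(1+\gamma)\,y\log(1/y)$. Since $y(0)=0$, Osgood's lemma gives $y\equiv0$. The proof of Theorem \ref{main} is complete. \qed

\appendix
\section{Appendix}

We prove here Lemma \ref{BS} and the trilinear estimate used in Proposition \ref{prop3}. Kernel bounds of the type \eqref{kernel} go back to \cite{FS} for $d=3$ and appear in \cite{CJL} for higher dimensions.

\begin{proof}[Proof of Lemma \ref{BS}]
For $X=(r,z)$ and $X'=(r',z')$ in $\HH$, let $D=|X-X'|$ and $s=rr'/D^2$. Fix $e\in S^n$. Integrating over the angles, we have $\cK f(X)=\int_\HH k(X,X')f(X')\dd X'$ with
\[
k(X,X')=c\,\frac{(z-z')\,r'^n}{D^d}\int_{S^n}\frac{e\cdot\vartheta\dd\vartheta}{(1+s|e-\vartheta|^2)^{d/2}} .
\]
For $q>n$,
\begin{equation}\label{sphere}
\int_{S^n}(1+s|e-\vartheta|^2)^{-q/2}\dd\vartheta\le C\min(1,s^{-n/2}).
\end{equation}
For $s\le1$ the integral in $k$ is $O(s)$, because $e\cdot\vartheta$ has mean zero. If $s\le1$, then $r'\le2D$, and so $|k|\le Crr'/D^3$. If $s\ge1$, then $r'/3\le r\le3r'$ and $D\le2r'$, and \eqref{sphere} gives $|k|\le C/D$. In both cases
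\begin{equation}\label{kernel}
|k(X,X')|\le C\frac{rr'}{D(r'+D)^2}.
\end{equation}

For the first inequality in \eqref{BS1} it suffices to bound $\int_\HH|r^{-n/d}k|^{d'}\dd X$ uniformly in $X'$. This integral is scale invariant, so we take $r'=1$. Since $r\le1+D$, the integrand is at most $CD^{-d'}(1+D)^{-2}$. This is integrable in the plane because $1<d'<2$.

For the second inequality, let $k_0=r'D^{-1}(r'+D)^{-2}$, so that $|k|/r\le Ck_0$. For $0<\alpha<1$,
\[
\int_\HH k_0\,r'^{-\alpha}\dd X'\le C\int_0^\infty\frac{\mathrm dD}{(r+D)^{1+\alpha}}=C_\alpha r^{-\alpha},\qquad
\int_\HH k_0\,r^{-\alpha}\dd X=C'_\alpha r'^{-\alpha}.
\]
The second formula follows by scaling from the convergence of the integral for $r'=1$. Schur's test with the function $r^{-1/(2d)}$ shows that $k_0$ defines a bounded operator on $L^d(\HH)$.

To prove \eqref{BS2}, let $\chi_0$ be a smooth cut-off with values in $[0,1]$, supported in the unit ball of $\RR^d$ and equal to $1$ near the origin. We have $\vec\omega=\partial_zu_h-\nabla_hu_z$ and $\nabla((1-\chi_0)K)\in L^2$. Hence $|((1-\chi_0)K)*\vec\omega|\le C\|u\|_{L^2}$. It remains to estimate $|\chi_0K|*(1+f_1+f_2)$.

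The first term is a finite constant. For the second we use $|K(x)|\le C|x|^{1-d}$, \eqref{sphere} with $q=d-1$, and the two cases above:
\[
|\chi_0K|*f_1\le C\int_{\HH\cap\{D<1\}}\frac{f_1(X')}D\dd X'\le C\|f_1\|_{L^d(\HH)} .
\]
Finally, $\int_{\RR^{d-1}}|K(x_h,z)|\dd x_h$ is finite and independent of $z\neq0$. Thus $|K|*f_2\le C\int_\RR\sup_rf_2\dd z$.
\end{proof}

\begin{lemma}\label{tri}
Let $u\in H^\infty(\RR^3)$ be divergence free and axisymmetric without swirl. With the notation \eqref{eta}, there is an absolute constant $C_0$ such that
\[
\int_{\RR^3}\frac{|u_r|}r\chi\eta^2\dd x\le C_0\,\ell^{\frac32}\|\eta\|_{L^2}\cD .
\]
\end{lemma}
\begin{proof}
By scaling we may take $\ell=1$. The function $U=u_r/r$ solves $(\Delta+\frac2r\partial_r)U=\partial_z(\omega/r)$. We multiply by $U$ and integrate. The boundary term on the axis has the good sign, and we recover the known bound $\|\nabla U\|_{L^2}\le\|\omega/r\|_{L^2}$. Moreover
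\[
\|U\|_{L^4_hL^\infty_v}^4\le4\|U\|_{L^6}^3\|\partial_zU\|_{L^2}\le C\|\nabla U\|_{L^2}^4 .
\]
Hence \eqref{gam} yields $\|U\|_{L^4_hL^\infty_v}\le C(\|\eta\|_{L^2}+\cD^{1/2})$.

Let $\Theta(r)=\|\eta(r,\cdot)\|_{L^2(\RR)}$. Then $\Theta(0)=0$ and $\int_0^\infty(\Theta'^2+\chi\Theta^2/r^2)\,r\dd r\le\cD$. For $r\le1$ this gives $\Theta(r)^2\le2\int_0^1\Theta|\Theta'|\le C\cD$. For $r\ge1$ it gives $|\Theta(r)-\Theta(1)|^2\le\cD\log r$. So $\Theta^2\le C\cD\log(2+r)$. It follows that
\[
\|\chi\Theta^2\|_{L^{4/3}(\RR^2)}\le C\cD,\qquad
\|\chi\Theta^2\|_{L^{4/3}(\RR^2)}\le\|\chi\Theta\|_{L^4(\RR^2)}\|\Theta\|_{L^2(\RR^2)}\le C\cD^{\frac12}\|\eta\|_{L^2}.
\]
By H\"older's inequality, the integral to be estimated is at most
\[
C\big(\|\eta\|_{L^2}+\cD^{\frac12}\big)\min\big(\cD,\ \cD^{\frac12}\|\eta\|_{L^2}\big)\le2C\|\eta\|_{L^2}\cD .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
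\bibitem{AHK} H. Abidi, T. Hmidi and S. Keraani, On the global regularity of axisymmetric Navier--Stokes--Boussinesq system, \emph{Discrete Contin. Dyn. Syst.} 29 (2011), 737--756.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{Bou} J. Bourgain, Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case, \emph{J. Amer. Math. Soc.} 12 (1999), 145--171.
\bibitem{Cal} C. P. Calder\'on, Existence of weak solutions for the Navier--Stokes equations with initial data in $L^p$, \emph{Trans. Amer. Math. Soc.} 318 (1990), 179--200.
\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier, Fluids with anisotropic viscosity, \emph{M2AN Math. Model. Numer. Anal.} 34 (2000), 315--335.
\bibitem{CJL} K. Choi, I.-J. Jeong and D. Lim, Global regularity for some axisymmetric Euler flows in $\RR^d$, arXiv:2212.11461.
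\bibitem{DP} R. Danchin and M. Paicu, Global existence results for the anisotropic Boussinesq system in dimension two, \emph{Math. Models Methods Appl. Sci.} 21 (2011), 421--457.
\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.
\bibitem{DH} P. Dreyfuss and H. Houamed, Uniqueness result for the 3-D Navier--Stokes--Boussinesq equations with horizontal dissipation, arXiv:1904.00437.
\bibitem{FS} H. Feng and V. \v Sver\'ak, On the Cauchy problem for axi-symmetric vortex rings, \emph{Arch. Ration. Mech. Anal.} 215 (2015), 89--123.
\bibitem{FHM} N. Fournier, M. Hauray and S. Mischler, Propagation of chaos for the 2D viscous vortex model, \emph{J. Eur. Math. Soc.} 16 (2014), 1423--1466.
\bibitem{GS} T. Gallay and V. \v Sver\'ak, Remarks on the Cauchy problem for the axisymmetric Navier--Stokes equations, \emph{Confluentes Math.} 7 (2015), 67--92.
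\bibitem{HR} T. Hmidi and F. Rousset, Global well-posedness for the Navier--Stokes--Boussinesq system with axisymmetric data, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 1227--1246.
\bibitem{HZ} H. Houamed and M. Zerguine, On the global solvability of the axisymmetric Boussinesq system with critical regularity, arXiv:2002.12605.
\bibitem{LLT} A. Larios, E. Lunasin and E. S. Titi, Global well-posedness for the 2D Boussinesq system with anisotropic viscosity and without heat diffusion, \emph{J. Differential Equations} 255 (2013), 2636--2654.
\bibitem{LMNP} S. Leonardi, J. M\'alek, J. Ne\v cas and M. Pokorn\'y, On axially symmetric flows in $\RR^3$, \emph{Z. Anal. Anwendungen} 18 (1999), 639--649.
\bibitem{LJ} D. Lim and I.-J. Jeong, On the optimal rate of vortex stretching for axisymmetric Euler flows without swirl, arXiv:2409.19497.
\bibitem{MZ1} C. Miao and X. Zheng, On the global well-posedness for the Boussinesq system with horizontal dissipation, \emph{Comm. Math. Phys.} 321 (2013), 33--67.
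\bibitem{MZ2} C. Miao and X. Zheng, Global well-posedness for axisymmetric Boussinesq system with horizontal viscosity, \emph{J. Math. Pures Appl.} 101 (2014), 842--872; arXiv:1212.4222.
\bibitem{MT} E. Miller and T.-P. Tsai, On the regularity of axisymmetric, swirl-free solutions of the Euler equation in four and higher dimensions, arXiv:2204.13406.
\bibitem{SWZ} F. Shao, D. Wei and Z. Zhang, Global regularity of axisymmetric Euler equations without swirl in higher dimensions, preprint.
\end{thebibliography}

\end{document}
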